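\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\vc}[1]{{\bm #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{result}{Result}

\begin{document}

\title{On the inflation of parton density uncertainties by cross validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toy fits of parton distribution functions (PDFs) have indicated that cross validation widens the uncertainty bands obtained by data resampling.
We establish this effect for arbitrary neural networks and minimizers, and for any number of Gaussian data points.
If each replica is trained for a fixed time on a random fraction $f$ of the data, the mean replica variance of every observable is at least $(2-f)/f$ times the true variance of its central value.
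Our main result is a sum rule showing that a validation set, used in any way to choose among $K$ epochs, can lower this factor by a fixed amount in only $O((\ln K)^\kappa)$ independent directions, where $\kappa=\lceil\log_2(1/f)\rceil$.
Both the factor and the exponent are optimal.
For regular parametric fits trained by gradient flow we also derive the limiting distribution of the stopped replicas.
It is in general non-Gaussian, and for symmetric initialization at $f=0.6$ its $1\sigma$ band has a coverage between 87\% and 93\%.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Predictions for hadronic collisions require parton distribution functions (PDFs), whose uncertainties limit many precision tests of the Standard Model.
A widely used way to estimate these uncertainties is data resampling (DR), in which the fit is repeated on many smeared replicas of the data~\cite{Forte}.
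When the PDFs are parametrized by a neural network (NN), DR is combined with cross validation~\cite{NNPDF40}.
Each replica is trained on a random fraction $f$ of the points, and the remaining points decide when the training stops.

Hunt-Smith {\it et al.}~\cite{HuntSmith} found in a toy model that this procedure inflates the uncertainties.
Their NN bands contained the truth too often, and depended on $f$ in a way that did not fade as data were added.
In a parametric fit with $f=0.6$, cross validation raised the coverage of the $1\sigma$ band from about 68\% to about 90\%.
They interpreted this heuristically as a rescaling or deformation of the likelihood, and left open whether it extends beyond their example.

The theory of DR without cross validation is now well developed.
It reproduces the Bayesian posterior for linear models~\cite{DelDebbio}, and for nonlinear models its distribution is known both as an exact integral~\cite{Critical} and in closed form at leading order~\cite{Costantini}.
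Much less is known once the data are partitioned.
The partition widens the uncertainties of linear models (see Appendix~C of Ref.~\cite{Critical} and the discussion in Ref.~\cite{Risse}), while Ref.~\cite{Risse} describes the nonlinear case as poorly understood.
Neural tangent kernel studies give the replica covariance at a prescribed training time, for a frozen kernel~\cite{NTK1,NTK2}.
Numerically, NN replicas are known to contain a sizable component not driven by the data~\cite{BFS}, and closure tests point to somewhat overestimated uncertainties~\cite{Barontini}.
We know of no bound on the inflation that holds for a general network and includes the stopping rule.

In this paper we prove such a bound.
It assumes nothing about the architecture, the minimizer, the stopping rule or the dependence of the cross sections on the PDFs.
The difficulty is that the stopping epoch depends on the validation points, so that the final replica is a function of all the data.
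We show that the inflation can be reduced in this way in only a few directions, and determine how their number grows with the number of epochs.

Several ingredients are borrowed.
The bound at fixed training length combines the ideas behind Hoeffding's inequality for the variance of a subsample average~\cite{Hoeffding} (see also Ref.~\cite{Su}) and Gebelein's bound on Gaussian correlations~\cite{Gebelein}.
To treat stopping we use the entropy bound on selection bias of Russo and Zou~\cite{RussoZou}, and the argument behind the level-$k$ inequalities of Boolean analysis~\cite{ODonnell}.

In Sec.~\ref{sec:formalism} we define the class of fits and the measure of inflation.
Section~\ref{sec:param} solves the parametric case in the limit of many data points.
The general bounds, their optimality and their consequences for closure tests are derived in Sec.~\ref{sec:NN}, and we conclude in Sec.~\ref{sec:conclusion}.
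All results are analytic, and no fits were run.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formalism}
\label{sec:formalism}

\subsection{Data resampling with cross validation}

Consider $n$ Gaussian measurements with known covariance $C$.
After multiplication by $C^{-1/2}$ the data are $\vc y=\vc T_{\rm true}+\vc\epsilon$ and a pseudodata replica is $\vc y+\vc\xi$, where $\vc\epsilon$ and $\vc\xi$ are independent standard Gaussian vectors.
The truth is arbitrary but fixed, so the pseudodata are equivalent to the standard Gaussian vector
\begin{equation}
\vc z=(\vc\epsilon+\vc\xi)/\sqrt2\,.
\end{equation}
We denote by $\omega$ all other random choices made for a replica, such as the training set $S$, the initial weights and the preprocessing exponents.
They are independent of $\vc\epsilon$ and $\vc\xi$.

Knowing the training pseudodata amounts to knowing $P\vc z$, where $P=P(\omega)$ is the orthogonal projector onto the span of the columns of $C^{1/2}$ labelled by $S$.
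We write $Q=1-P$ and define
\begin{equation}
f=\text{largest eigenvalue of }\E P\,,\qquad 0<f<1\,.
\label{eq:f}
\end{equation}
If the data are uncorrelated and all points are equally likely to be used for training, then $\E P=f\cdot1$ and $f$ is the usual partition fraction.
The same is true of correlated data partitioned in the eigenbasis of $C$, as in Ref.~\cite{NTK2}.
In other cases Eq.~\eqref{eq:f} can exceed the nominal fraction.

Training produces $K$ candidate PDFs, one per epoch, and one of them is selected.
A vector $\cO$ of $d$ observables computed from the selected PDF therefore has the form
\begin{equation}
\cO=F_\tau(P\vc z,\omega)\,,\qquad \tau=\tau(\vc z,\omega)\in\{1,\dots,K\}\,.
\label{eq:class}
\end{equation}
The functions $F_1,\dots,F_K$ and $\tau$ are arbitrary measurable functions, subject only to $\E|\cO|^2<\infty$.
This includes selecting the lowest validation $\chi^2$, as well as stopping with a patience parameter.
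The case $K=1$ covers every fit that ignores the validation set.

\subsection{Measures of inflation}

For an infinite ensemble of replicas the central value is $m=\E[\cO\,|\,\vc\epsilon]$.
We compare the quoted covariance, averaged over data sets, with the actual covariance of the central value,
\begin{equation}
V=\E\,\Cov(\cO\,|\,\vc\epsilon)\,,\qquad W=\Cov(m)\,,\qquad V+W=\Cov(\cO)\,.
\end{equation}
For a linear least squares fit without partitioning, $V=W$.
After discarding combinations of observables that are constant, $V+W$ is invertible, and we can solve
\begin{equation}
2W\vc u_j=\varphi_j\,(V+W)\vc u_j\,,\qquad j=1,\dots,d\,.
\label{eq:eig}
\end{equation}
The ratio of quoted to actual variance along $\vc u_j$ is then
\begin{equation}
I_j=(2-\varphi_j)/\varphi_j\,.
\end{equation}
We call $I_j$ the {\it inflation factor} and $\varphi_j$ the {\it effective fraction} of that eigendirection.
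An uninflated direction has $\varphi_j=1$.

\subsection{Hermite expansion}

We write $\langle g,h\rangle=\E[g\cdot h]$ and $\|g\|^2=\langle g,g\rangle$.
A square integrable function of a standard Gaussian vector is an orthogonal sum $g=\sum_k g_k$ of Hermite components of degree $k$, and each $g_k$ corresponds isometrically to a symmetric tensor of rank $k$.
We use three standard facts~\cite{Janson}:
\begin{enumerate}
\item[(i)] $\E[g_k(\vc\epsilon)\,|\,\vc z]=2^{-k/2}g_k(\vc z)$, and likewise with $\vc\epsilon$ and $\vc z$ exchanged.
\item[(ii)] For a fixed orthogonal projector $P$, conditioning $g_k(\vc z)$ on $P\vc z$ preserves its degree and multiplies its tensor by $P^{\otimes k}$.
\item[(iii)] For $q\ge2$, $(\E|g|^q)^{2/q}\le\sum_k(q-1)^k\|g_k\|^2$ (hypercontractivity~\cite{Nelson}).
\end{enumerate}
Let $P^{(i)}$ act as $P$ on the $i$th tensor index.
These projectors commute, so $P^{\otimes k}\le P^{(1)}$ and $1-Q^{\otimes k}\le\sum_{i=1}^kP^{(i)}$.
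Averaging over $\omega$ and using (ii) gives, for $k\ge1$,
\begin{subequations}
\begin{align}
\big\|\E[g_k(\vc z)\,|\,P\vc z,\omega]\big\|^2&\le f\,\|g_k\|^2\,,
\label{eq:train}\\
\big\|g_k(\vc z)-\E[g_k(\vc z)\,|\,Q\vc z,\omega]\big\|^2&\le kf\,\|g_k\|^2\,.
\label{eq:val}
\end{align}
\end{subequations}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parametric fits with cross validation}
\label{sec:param}

We begin with a fixed number of parameters $\vc a$ and $n\to\infty$, where the effect of stopping can be computed exactly.
The assumptions of this section are not used in Sec.~\ref{sec:NN}.

\subsection{Construction of the fit}

The data are uncorrelated, and each point is assigned to training ($s_i=1$) independently with probability $f$.
We impose the following regularity conditions.
\begin{enumerate}
\item[(A)] The rescaled predictions $T_i(\vc a)$ and their first three derivatives are bounded, uniformly in $i$ and $n$, on a compact convex region with the true value $\vc a_*$ in its interior.
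\item[(B)] The function $\frac1{2n}\sum_i[T_i(\vc a)-T_i(\vc a_*)]^2$ converges to a limit $L(\vc a)$ that vanishes only at $\vc a_*$. The Hessian $H$ of $L$ at $\vc a_*$ has eigenvalues $0<\lambda_1<\lambda_2\le\cdots$. Let $\vc v$ be a unit eigenvector for $\lambda_1$.
\item[(C)] The starting point is drawn independently from a fixed distribution. Almost surely, the gradient flow of $L$ from it stays in the interior and approaches $\vc a_*$ from the direction $\varsigma\vc v$, with $\varsigma=\pm1$.
\end{enumerate}
Approach along the slowest eigendirection is the generic behavior of a convergent gradient flow.
The number $\mu=\E\varsigma$ measures the asymmetry of the initialization.

Each replica follows the gradient flow of its training $\chi^2$.
It returns the point $\vc a_{\rm rep}$ with the lowest validation $\chi^2$ on the trajectory, including the end point.
With $\hat{\vc a}$ the best fit to the original data, we use the coordinates
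\begin{equation}
\vc X=(nH)^{1/2}(\vc a-\hat{\vc a})\,,
\end{equation}
in which the Hessian method asymptotically gives a standard Gaussian.

\subsection{Distribution of the replicas}

\begin{result}
\label{res:param}
Under (A)--(C), the distribution of $\vc X_{\rm rep}$ given the data converges, in probability, to that of
\begin{equation}
\vc Z+\alpha\vc N_\perp+\varsigma\max(\alpha N_\parallel,-\beta N_\parallel)\,\vc v\,,
\qquad \alpha^2=\frac{2(1-f)}{f}\,,\quad \beta^2=\frac{2f}{1-f}\,.
\label{eq:limit}
\end{equation}
Here $\vc Z$, $\vc N_\perp$ and $N_\parallel$ are standard Gaussians in the full space, the space orthogonal to $\vc v$ and one dimension, respectively. They are independent of each other and of $\varsigma$.
\end{result}

{\it Proof.}
An error that vanishes in probability also does so conditionally on the data, by Markov's inequality, so errors may be estimated unconditionally.

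We first locate the minima.
Subtract from the training, validation and original $\chi^2$ their values at $\vc a_*$, and divide by $2fn$, $2(1-f)n$ and $2n$, respectively.
Call the first two functions $L_{\rm tr}$ and $L_{\rm val}$.
By the law of large numbers and the bound on third derivatives, all three converge to $L$ in probability, uniformly and together with two derivatives.
Their minima therefore converge to $\vc a_*$.
Set $\vc J_i=(nH)^{-1/2}\nabla T_i(\vc a_*)$, so that $\sum_i\vc J_i\vc J_i^T\to1$.
Expanding the stationarity conditions gives, up to errors vanishing in probability, $(nH)^{1/2}(\hat{\vc a}-\vc a_*)=\sum_i\vc J_i\epsilon_i$ and
\begin{equation}
\vc X_{\rm tr}=\vc Z_n+\alpha\vc N_n\,,\qquad \vc X_{\rm val}=\vc Z_n-\beta\vc N_n\,,
\label{eq:minima}
\end{equation}
where
\begin{equation}
\vc Z_n=\sum_i\vc J_i\,\xi_i\,,\qquad
\vc N_n=\sum_i\vc J_i\,\frac{(s_i-f)(\epsilon_i+\xi_i)}{\sqrt{2f(1-f)}}\,.
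\end{equation}
Given $\vc\epsilon$, these sums are centered and mutually uncorrelated.
Their covariances are $\sum_i\vc J_i\vc J_i^T$ and $\frac12\sum_i\vc J_i\vc J_i^T(1+\epsilon_i^2)$, which both tend to $1$.
The third absolute moments of the terms sum to $O(n^{-1/2})$ in probability.
By Lyapunov's theorem, $\vc Z_n$ and $\vc N_n$ tend to independent standard Gaussians $\vc Z$ and $\vc N$.

Next we determine the shape of the trajectory near its end point $\vc a_{\rm tr}$.
Fix the starting point and a number $0<c\le1$.
Put $\gamma=\lambda_2-\lambda_1$ and choose $0<\delta<\min(\lambda_1/2,\gamma c/4)$.
With probability tending to one, the Hessians of $L_{\rm tr}$ and $L_{\rm val}$ are within $\delta$ of $H$ throughout a fixed small ball about $\vc a_*$.
By (C) and the continuous dependence of the flow on its vector field, there is a fixed time $t_0$ at which, with probability tending to one, $\vc w=\vc a(t)-\vc a_{\rm tr}$ is shorter than half the radius of this ball and lies in the cone
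\begin{equation}
\varsigma\,\vc v\cdot\vc w>0\,,\qquad r\equiv|\vc w_\perp|/(\varsigma\,\vc v\cdot\vc w)<c\,.
\end{equation}
From then on $\dot{\vc w}=-(H+D)\vc w$, where $D(t)$ has norm at most $\delta$.
Hence $|\vc w|$ decreases to zero, and
\begin{equation}
\dot r\le-\gamma r+\delta(1+r)^2\,.
\end{equation}
The right side is negative at $r=c$, so the trajectory stays in the cone and runs continuously to its apex.
(With one parameter this is immediate.)
Now $c$ is arbitrary, $|\vc w(t_0)|$ is of order one, and $H^{1/2}\vc v\propto\vc v$.
On bounded sets of $\vc X$, this part of the trajectory therefore approaches the whole ray $\{\vc X_{\rm tr}+u\varsigma\vc v:u\ge0\}$.

Finally we apply the stopping rule.
For $t\le t_0$ the limiting flow has $L$ bounded away from zero, whereas $L_{\rm val}(\vc a_{\rm tr})\to0$.
The selected point thus comes after $t_0$, where $L_{\rm val}$ is strongly convex.
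Its loss is at most that of $\vc a_{\rm tr}$, so $\vc X_{\rm rep}$ is bounded in probability.
On bounded sets, $n(L_{\rm val}-\min L_{\rm val})-\frac12|\vc X-\vc X_{\rm val}|^2\to0$ uniformly.
It follows that $\vc X_{\rm rep}$ approaches the unique point of the ray nearest to $\vc X_{\rm val}$,
\begin{equation}
\vc X_{\rm tr}+\varsigma\vc v\,\big[\varsigma\vc v\cdot(\vc X_{\rm val}-\vc X_{\rm tr})\big]_+\,,
\end{equation}
where $[u]_+=\max(u,0)$.
Inserting Eq.~\eqref{eq:minima} and setting $N_\parallel=\varsigma\vc v\cdot\vc N$ gives Eq.~\eqref{eq:limit}. \hfill$\square$

\subsection{Coverage of the uncertainty bands}

The maximum in Eq.~\eqref{eq:limit} has mean $(\alpha+\beta)/\sqrt{2\pi}$ and second moment $(\alpha^2+\beta^2)/2$.
Consider a smooth observable whose nonzero gradient in $\vc X$ makes an angle $\theta$ with $\vc v$.
In units of its Hessian uncertainty, its limiting replica distribution has mean $\Delta$ and variance $I$, with
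\begin{equation}
\Delta=\frac{\mu\cos\theta}{\sqrt{\pi f(1-f)}}\,,\qquad
I=\frac{2-f}{f}\sin^2\theta+\left[\frac{1-\mu^2/\pi}{f(1-f)}-1\right]\cos^2\theta\,.
\label{eq:moments}
\end{equation}
These are the limits of the ensemble moments if outliers are clipped at a threshold that is sent to infinity after $n$.
The best fit fluctuates about the truth as a standard Gaussian, so the $1\sigma$ band contains the truth with limiting probability
\begin{equation}
\Phi(\sqrt I+\Delta)+\Phi(\sqrt I-\Delta)-1\,,
\label{eq:coverage}
\end{equation}
where $\Phi$ is the standard normal distribution function.
Table~\ref{tab:coverage} lists some values.

\begin{table}[t]
\caption{Inflation factor and coverage of the $1\sigma$ band, from Eqs.~\eqref{eq:moments} and \eqref{eq:coverage}. Without cross validation they are 1 and 68.3\%.}
\label{tab:coverage}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 &\multicolumn{2}{c}{orthogonal to $\vc v$}&\multicolumn{2}{c}{along $\vc v$, $\mu=0$}&\multicolumn{2}{c}{along $\vc v$, $|\mu|=1$}\\
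$f$ & $I$ & coverage & $I$ & coverage & $I$ & coverage\\ \hline
0.20 & 9.00 & 99.7\% & 5.25 & 97.8\% & 3.26 & 65.3\%\\
0.50 & 3.00 & 91.7\% & 3.00 & 91.7\% & 1.73 & 56.6\%\\
0.60 & 2.33 & 87.3\% & 3.17 & 92.5\% & 1.84 & 57.5\%\\
0.75 & 1.67 & 80.3\% & 4.33 & 96.3\% & 2.64 & 62.4\%\\
0.90 & 1.22 & 73.1\% & 10.11 & 99.9\% & 6.57 & 75.3\%
\end{tabular}
\end{ruledtabular}
\end{table}

For $f=0.6$ and $\mu=0$ every such observable has a coverage between 87.3\% and 92.5\%.
This brackets the value of about 90\% found in Ref.~\cite{HuntSmith}, although that study used a finite data set and a different minimizer.
The inflation survives as $n\to\infty$.
It grows at small $f$ because of the partition, and at large $f$ because of the noise in the stopping time.

Orthogonally to $\vc v$, cross validation is equivalent to dividing $\chi^2$ by $(2-f)/f$, which makes precise the rescaling suggested in Ref.~\cite{HuntSmith}.
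Along $\vc v$ this picture fails unless $f=1/2$ and $\mu=0$.
Only then is the last term of Eq.~\eqref{eq:limit} Gaussian, and by Cram\'er's theorem a sum of independent variables is Gaussian only if each term is.
If all replicas arrive from the same side, the shift $\Delta$ can even make an inflated band contain the truth too rarely.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General networks and stopping rules}
\label{sec:NN}

We now return to the full class of fits in Eq.~\eqref{eq:class}, at finite $n$.
In the proofs we subtract a constant so that $\E\cO=\E m=0$, and use the orthogonal projectors
\begin{equation}
\Pi_0=\E[\,\cdot\,|\,P\vc z,\omega]\,,\qquad \Pi=\E[\,\cdot\,|\,P\vc z,\omega,\tau]\,.
\end{equation}
Both condition on functions of $(\vc z,\omega)$.
By fact (i), when they act on $m$ we may therefore replace it by
\begin{equation}
h=\E[m\,|\,\vc z]=\sum_{k\ge1}2^{-k/2}m_k(\vc z)\,.
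\label{eq:h}
\end{equation}

\subsection{Partitioning at fixed training length}

\begin{result}
\label{res:fixed}
For $K=1$, every fit satisfies the matrix inequality
\begin{equation}
V\ \ge\ \frac{2-f}{f}\,W\,,
\label{eq:floor}
\end{equation}
or equivalently $\varphi_j\le f$ for all $j$. The constant is optimal for every partitioning scheme.
\end{result}

{\it Proof.}
It suffices to treat one observable.
Since $\cO=\Pi_0\cO$, we have $W=\langle\cO,m\rangle=\langle\cO,\Pi_0h\rangle$.
Equation~\eqref{eq:train} gives
\begin{equation}
\|\Pi_0h\|^2\le f\sum_{k\ge1}2^{-k}\|m_k\|^2\le\tfrac12fW\,.
\label{eq:Pi0}
\end{equation}
By the Cauchy--Schwarz inequality $W^2\le(V+W)fW/2$, which is Eq.~\eqref{eq:floor}.
For equality take $\cO=\vc u\cdot P\vc z$, with $\vc u$ a unit eigenvector of $\E P$ with eigenvalue $f$.
Then $V+W=f$, while $m=f\,\vc u\cdot\vc\epsilon/\sqrt2$ and $W=f^2/2$. \hfill$\square$

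When $\E P=f\cdot1$ the excess over this floor can be identified.
Expand one observable at fixed $\omega$ as $\cO=c_0(\omega)+\vc r(\omega)\cdot\vc z+\cO_+$, where $\vc r=P\vc r$ and $\cO_+$ collects the degrees $k\ge2$.
With $\bar{\vc r}=\E\vc r$ we have $W=|\bar{\vc r}|^2/2+W_+$.
The proof above, applied to $\cO_+$, gives $W_+\le f\|\cO_+\|^2/4$.
Using $\E|\vc r|^2-|\bar{\vc r}|^2/f=\E|\vc r-P\bar{\vc r}/f|^2$, we obtain
\begin{equation}
V-\frac{2-f}{f}\,W=\Var c_0+\E\big|\vc r-P\bar{\vc r}/f\big|^2+\zeta\,\|\cO_+\|^2\,,
\qquad \tfrac12\le\zeta\le1\,.
\label{eq:excess}
\end{equation}
The floor is the same at every momentum fraction $x$.
At fixed training length, an $x$ dependent inflation must come from the three terms on the right.
They measure the dependence of the noise-averaged fit on $\omega$, the fluctuation of its linear response, and its nonlinearity in the data.

\subsection{Stopping by cross validation}

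For $K>1$ the floor can be violated, since $\tau$ carries information about the validation points.
Our main result limits the total violation, independently of the numbers of data points, network weights and observables.

\begin{result}
\label{res:main}
Let $\kappa=\lceil\log_2(1/f)\rceil$.
Every fit of the form \eqref{eq:class} satisfies, for all $\delta>0$,
\begin{equation}
\sum_{j=1}^d\big[\varphi_j-f-\delta\big]_+\ \le\ 2e\Big(1+\frac f\delta\Big)(1+\ln K)^{\kappa}\,.
\label{eq:sum1}
\end{equation}
If $f>1/2$, it also satisfies
\begin{equation}
\sum_{j=1}^d\big[\varphi_j-f\big]_+\ \le\ \frac{4f}{2f-1}\,\ell\,\ln K\,.
\label{eq:sum2}
\end{equation}
Here $\ell=\E\|P_RQ\|_{\rm op}^2\le1$, and $P_R$ projects onto the row space of the response matrix $\E[m\,\vc\epsilon^T]$.
\end{result}

In particular, at fixed $f$ and $\delta$ only $O((\ln K)^\kappa)$ eigendirections can have $\varphi_j\ge f+2\delta$.
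All others are inflated by more than $2/(f+2\delta)-1$.

{\it Proof.}
Take any $M$ eigendirections with $\varphi_j>0$.
The solutions of Eq.~\eqref{eq:eig} can be chosen orthogonal with respect to $W$, and we normalize them so that the functions $\vc u_j\cdot m$ are orthonormal.
Then $\|\vc u_j\cdot\cO\|^2=2/\varphi_j$.
Since $\cO=\Pi\cO$,
\begin{equation}
1=\langle\vc u_j\cdot\cO,\,\Pi(\vc u_j\cdot m)\rangle\le\sqrt{2/\varphi_j}\ \|\Pi(\vc u_j\cdot m)\|\,.
\end{equation}
From now on let $m$ denote the vector of these $M$ functions, so that $\Cov(m)=1$ and $\sum_k\|m_k\|^2=M$.
Summing over the chosen directions gives
\begin{equation}
\sum_j\varphi_j\le2\,\|\Pi h\|^2\,.
\label{eq:reduce}
\end{equation}
For $M=1$, Eqs.~\eqref{eq:h} and \eqref{eq:reduce} also show that $\varphi_j\le1$.

To prove Eq.~\eqref{eq:sum1}, we separate the part of $h$ that has low degree and involves only $Q\vc z$,
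\begin{equation}
h=h'+h''\,,\qquad h''=\sum_{k=1}^{\kappa}2^{-k/2}\,\E[m_k(\vc z)\,|\,Q\vc z,\omega]\,.
\end{equation}
The remainder $h'$ is small whatever the stopping rule.
By Eq.~\eqref{eq:val} and the orthogonality of different degrees,
\begin{equation}
\|h'\|^2\le\sum_{k\le\kappa}kf\,2^{-k}\|m_k\|^2+\sum_{k>\kappa}2^{-k}\|m_k\|^2\le\tfrac12fM\,,
\label{eq:hprime}
\end{equation}
because $k2^{-k}\le1/2$ and $2^{-\kappa}\le f$.

For $h''$, fix $\omega$ and $P\vc z$.
The vector $Q\vc z$ remains a standard Gaussian on its subspace, and $\tau$ takes the value $t$ with some probability $\pi_t$.
Set $q=3+2\ln K$.
For any unit vector $\vc u\in\mathbb R^M$, facts (ii) and (iii) give
\begin{equation}
\big(\E|\vc u\cdot h''|^q\big)^{2/q}\le\sum_{k\le\kappa}\Big(\frac{q-1}{2}\Big)^k\|\vc u\cdot m_k\|^2\le(1+\ln K)^\kappa\,.
\end{equation}
Choosing $\vc u$ along $\E[h''|\tau=t]$ and applying H\"older's inequality yields $|\E[h''|\tau=t]|^2\le\pi_t^{-2/q}(1+\ln K)^\kappa$.
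By concavity, $\sum_t\pi_t^{1-2/q}\le K^{2/q}\le e$.
Averaging over $t$, and then over $\omega$ and $P\vc z$, we find a bound that does not depend on $M$,
\begin{equation}
\|\Pi h''\|^2\le e\,(1+\ln K)^\kappa\,.
\end{equation}
Together with Eqs.~\eqref{eq:reduce} and \eqref{eq:hprime}, this gives
\begin{equation}
\sum_j\varphi_j\le\Big(\sqrt{fM}+\sqrt{2e(1+\ln K)^\kappa}\Big)^2
\le(f+\delta)M+2e\Big(1+\frac f\delta\Big)(1+\ln K)^\kappa\,.
\end{equation}
Taking the directions with $\varphi_j>f+\delta$ proves Eq.~\eqref{eq:sum1}.

To prove Eq.~\eqref{eq:sum2}, write $m_1=R\vc\epsilon$, so that $RR^T\le1$ and $R=RP_R$.
Let $M_1=\tr RR^T$ and $M_+=M-M_1$.
Then $h=h_1+h_+$, with $h_1=R\vc z/\sqrt2$ and $\|h_+\|^2\le M_+/4$.
The operator $\Pi_1=\Pi-\Pi_0$ is a projector orthogonal to $\Pi_0$, and $\Pi_0$ preserves degrees.
Therefore
\begin{align}
\|\Pi h\|^2&=\|\Pi_0h_1\|^2+\|\Pi_0h_+\|^2+\|\Pi_1h_1+\Pi_1h_+\|^2\notag\\
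&\le\tfrac12fM_1+\big(\|\Pi_1h_1\|+\|h_+\|\big)^2\,,
\end{align}
where $\Pi_1h_1=RQ\,\Pi(Q\vc z)/\sqrt2$.
Fix $\omega$ and $P\vc z$ again, and let $\vc b_t=\E[Q\vc z|\tau=t]$.
By Jensen's inequality,
\begin{equation}
e^{|\vc b_t|^2}\le\E\big[e^{\vc b_t\cdot Q\vc z}\,\big|\,\tau=t\big]\le e^{|\vc b_t|^2/2}/\pi_t\,.
\end{equation}
Hence $\sum_t\pi_t|\vc b_t|^2\le-2\sum_t\pi_t\ln\pi_t\le2\ln K$.
Since $\|RQ\|_{\rm op}\le\|P_RQ\|_{\rm op}$, it follows that $\|\Pi_1h_1\|^2\le\ell\ln K$, and so
\begin{equation}
\sum_j\varphi_j\le fM_1+\Big(\sqrt{2\ell\ln K}+\sqrt{M_+/2}\Big)^2\,.
\label{eq:nearly}
\end{equation}
For $f>1/2$, the inequality $(A+B)^2\le\frac{2f}{2f-1}A^2+2fB^2$ bounds the right side by $fM+4f\ell\ln K/(2f-1)$.
Taking the directions with $\varphi_j>f$ proves Eq.~\eqref{eq:sum2}. \hfill$\square$

If the central values are affine in the data then $M_+=0$, and Eq.~\eqref{eq:nearly} improves the right side of Eq.~\eqref{eq:sum2} to $2\ell\ln K$, for every $f$.

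The factor $\ell$ is small when the response is shared among many points.
For uncorrelated points assigned independently, $P_RQP_R-(1-f)P_R$ has mean squared Frobenius norm $f(1-f)\sum_i(P_R)_{ii}^2$, so $\ell\to1-f$ when this sum tends to zero.
As an example, for $f=3/4$ and $K=2\times10^4$ the right side of Eq.~\eqref{eq:sum2} is about 59 for $\ell=1$ and about 15 for $\ell=1/4$.
The latter falls to 5 in the affine case.
An uninflated fit would have $d/4$ on the left side.

\subsection{Optimality of the bounds}

\begin{result}
\label{res:sharp}
For $\delta<2^{1-\kappa}-f$, the exponent $\kappa$ in Eq.~\eqref{eq:sum1} cannot be lowered.
The left side of Eq.~\eqref{eq:sum2} can be as large as $(2-o(1))\ln K$ as $K\to\infty$.
Both statements hold for fits that select the lowest validation $\chi^2$.
\end{result}

{\it Proof.}
Note that $2^{1-\kappa}>f$ by the definition of $\kappa$.
Take uncorrelated data with vanishing true values, in units where the pseudodata are $z_i$.

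For the first statement, let $\tilde z_i$ be the point nearest to $z_i$ in a symmetric grid of $G$ values.
On the first $N$ data points the candidates predict $\tilde z_i$ if $i\in S$, and run over all grid values otherwise.
Elsewhere they predict zero.
Then $K=G^N$ suffices, and the lowest validation $\chi^2$ selects $\tilde z_i$ for all $i\le N$.
Take as observables the $\binom N\kappa$ products of $\kappa$ distinct predictions.
By independence and symmetry, $V$ and $W$ are multiples of the identity, and
\begin{equation}
\varphi_j=2\big(\|\E[\tilde z_1|\epsilon_1]\|^2/\|\tilde z_1\|^2\big)^\kappa\,.
\end{equation}
This tends to $2^{1-\kappa}$ as the grid becomes fine and wide.
Fix a grid for which $\varphi_j>f+\delta$.
The left side of Eq.~\eqref{eq:sum1} then grows as $N^\kappa\propto(\ln K)^\kappa$.

For the second statement, use random training sets of size $fn$, with $(1-f)n\ge K$.
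Let $g_K$ be the expected maximum of $K$ independent standard Gaussians, so that $g_K^2=(2-o(1))\ln K$.
Candidate $t$ predicts $z_i$ on $S$, $g_K$ on the $t$th validation point, and zero elsewhere.
The rule selects the largest of the first $K$ validation values.
Let $\cO$ be the $n$ predictions, $\Sigma=V+W$ and $A=\E[\cO\vc z^T]$.
Then $\tr A=\E|\cO|^2=fn+g_K^2\ge\tr\Sigma$, and the linear part of $m$ gives $W\ge AA^T/2$.
Expanding the squared Frobenius norm of $\Sigma^{-1/2}A-\Sigma^{1/2}$, we find
\begin{equation}
\sum_{j=1}^n\varphi_j=2\tr\Sigma^{-1}W\ge\tr A^T\Sigma^{-1}A\ge2\tr A-\tr\Sigma\ge fn+g_K^2\,,
\end{equation}
which proves the claim. \hfill$\square$

\subsection{Closure tests and calibration}

Closure tests compare the quoted uncertainty with the distance from the truth.
The normalized bias of Ref.~\cite{Barontini} uses the same averaged covariance $V$ as we do.
For $d$ linearly independent observables it reads
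\begin{equation}
R_b^2=\frac1d\,\E\big[(m-\cO_{\rm true})^TV^{-1}(m-\cO_{\rm true})\big]
=\frac1d\sum_j\frac{\varphi_j}{2-\varphi_j}+B\,,
\end{equation}
where $B=(\E m-\cO_{\rm true})^TV^{-1}(\E m-\cO_{\rm true})/d$ is the contribution of the systematic bias of the fit.
By convexity, $\varphi/(2-\varphi)\le(f+2[\varphi-f]_+)/(2-f)$ for $0\le\varphi\le1$.
For $f>1/2$, Eq.~\eqref{eq:sum2} then gives
\begin{equation}
R_b^2\ \le\ \frac{f}{2-f}\left[1+\frac{8\ell\ln K}{(2f-1)\,d}\right]+B\,.
\label{eq:Rb}
\end{equation}
For any $f$, Eq.~\eqref{eq:sum1} similarly gives $R_b^2\le f/(2-f)+B+o(1)$ when $d/(1+\ln K)^\kappa\to\infty$.

In this regime a fit without systematic bias cannot reach the nominal value $R_b=1$.
At $f=3/4$ it has $R_b\le\sqrt{3/5}\approx0.77$.
Conversely, a fit that does reach $R_b=1$ must have $B\ge2(1-f)/(2-f)$, which is 40\% of the total at $f=3/4$.
Such a fit passes the closure test because its bias compensates for its inflation.

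The inflation common to all fits can be removed in two ways.
One can multiply the deviation of each replica from the central value by $\sqrt{f/(2-f)}$.
For $K=1$, Result~\ref{res:fixed} shows that this is the smallest factor that never understates $W$ on average, and for $K>1$ Result~\ref{res:main} limits the exceptions.
Alternatively one can generate the pseudodata as $\vc y+\eta\vc\xi$.
This replaces $2$ by $1+\eta^2$ in fact (i) and in the proof of Result~\ref{res:fixed}, so that for $K=1$ the optimal bound becomes $V\ge(1+\eta^2-f)W/f$.
For $f\ge1/2$, the least smearing that guarantees $V\ge W$ is therefore
\begin{equation}
\eta^2=2f-1\,.
\end{equation}
At $f=1/2$ no smearing is needed, in agreement with the classical half-sample jackknife~\cite{ShaoWu}.
Neither correction accounts for systematic bias, which would have to be estimated separately.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
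\section{Conclusions and outlook}
\label{sec:conclusion}

The inflation observed numerically in Ref.~\cite{HuntSmith} is a general property of data resampling with random partitions.
For any network and minimizer, partitioning makes the mean replica variance at least $(2-f)/f$ times the variance of the central value.
Stopping on the validation set can undo a fixed part of this in only $O((\ln K)^\kappa)$ directions, and neither the factor nor the exponent can be improved.
In regular parametric fits trained by gradient flow, stopping acts in exactly one direction, where it generally produces a non-Gaussian distribution and can shift the central value.

These conclusions have limits.
For general networks our bounds concern variances averaged over data sets, and do not determine the coverage, which also depends on the bias.
The sum rules constrain many observables jointly, and are informative only when $d$ is large compared with their right sides.
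We have assumed Gaussian errors with known covariance, and have not included the rejection of replicas after the fit or the tuning of hyperparameters on the same data.
For correlated data partitioned point by point, the fraction in Eq.~\eqref{eq:f} may be close to one, which weakens the bounds.

The matrices $V$ and $W$ and the bias $B$ can all be estimated from repeated closure tests.
Measuring the effective fractions $\varphi_j$ in a global analysis would show how close present fits lie to the floor, and whether their agreement with closure tests relies on a compensation between inflation and bias.

\end{document}
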